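\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\inj}[1]{\lVert #1\rVert_{\mathrm{inj}}}
\newcommand{\Lq}[1]{\bigl\lVert #1\bigr\rVert_{L_q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\title{The injective norm of an i.i.d.\ random tensor,\\ uniformly in the order}
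\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a real tensor of order $k$ with centered i.i.d.\ entries. Lin and Lu
proved that its expected injective norm lies between $\E f(T)$ and
$C\sqrt{k\log k}\,\E f(T)$, where $f(T)$ is the largest Euclidean norm of a
fiber. We close this gap: we determine the expected injective norm up to a
universal factor, for every order, every format and every integrable centered
law. It is comparable to the sum of an explicit Gaussian term and the expected
largest Euclidean norm of $T$ on a Hamming ball of radius one. The Gaussian
term is obtained with its exact constant. As consequences, the best constant in
the fiber comparison is $\sqrt{k\log k}+O(\sqrt k)$, and we find the order of
the best constant in each format. Both results extend to all moments up to the
dimension of the manifold of unit product vectors.
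\end{abstract}

\section{Introduction}

Let $k\ge2$ and $n_1\ge\dots\ge n_k\ge2$. (Modes of dimension one can be
deleted.) Put $\cI=[n_1]\times\dots\times[n_k]$, and let
$\cP\subset\R^{\cI}$ be the set of products $x_1\otimes\dots\otimes x_k$ of
Euclidean unit vectors. The injective norm of $T\in\R^\cI$ is
\[
 \inj T=\max_{x\in\cP}\ip Tx .
\]
Let $f_j(T)$ be the largest Euclidean norm of a fiber parallel to mode $j$, and
let $f(T)=\max_jf_j(T)$. Throughout, $T$ has i.i.d.\ entries distributed as a
centered integrable variable $\xi$ that is not almost surely zero. The law of
$\xi$ may depend on the format. The letters $c,C$ and the symbols
$\asymp$, $O(\cdot)$ always refer to \emph{universal} constants.

\subsection{Previous results}

For matrices, Seginer \cite{Seg} proved $\E\inj T\asymp\E f(T)$. Lucca and
Pesenti \cite{LP} extended this to tensors under a moment assumption, with
constants depending on $k$, and conjectured that the assumption is unnecessary.
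Lin and Lu \cite{LL} proved the conjecture in the form
\begin{equation}\label{eq:LL}
 \E f(T)\le\E\inj T\le C\sqrt{k\log k}\;\E f(T).
\end{equation}
They showed that the best constant $C_k^*$ in the upper bound, over all formats
of order $k$ and all laws, satisfies $C_k^*\asymp\sqrt{k\log k}$. For $L_q$
norms they obtained the factor $C(\sqrt{k\log k}+\sqrt q)$. They noted that
their result does not give the same dependence on $k$ when $\E f(T)$ is
replaced by $\max_j\E f_j(T)$, the quantity used in \cite{LP}.

To our knowledge, \eqref{eq:LL} is the best previous result for general laws.
For subgaussian entries, Tomioka and Suzuki \cite{TS} gave an upper bound of
order $(\sum_jn_j\log k)^{1/2}$. Dartois and McKenna \cite{DM24,DM26} gave
upper bounds with explicit leading constants, also as $k\to\infty$, for
Gaussian entries and for symmetric entries whose moments are dominated by
Gaussian ones. Two-sided bounds with constants depending on $k$ are due to Zhou
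and Zhu \cite{ZZ} for Bernoulli tensors, and to Dai and Wang \cite{DW} for
inhomogeneous and sparse Gaussian tensors.

The two sides of \eqref{eq:LL} differ by a factor $\sqrt{k\log k}$, so it does
not determine the size of $\E\inj T$ when $k$ grows. We determine this size for
every law and format.

\subsection{New results}

The format enters through the numbers
\[
 N=\prod_jn_j,\qquad d_j=n_j-1,\qquad d=\sum_jd_j,\qquad
 h=\sum_j\frac{d_j}d\log\frac d{d_j},\qquad \ell=\log\frac N{n_1}.
\]
Thus $d=\dim\cP$ and $0<h\le\log k$, with equality for $[n]^k$. The
\emph{star} centered at $o\in\cI$ is the set $\mathrm{St}(o)$ of the $d+1$
indices that differ from $o$ in at most one mode. Define
\[
 s(T)=\max_{o\in\cI}\Bigl(\sum_{\alpha\in\mathrm{St}(o)}T_\alpha^2\Bigr)^{1/2},
 \qquad m=\E\max_\alpha|T_\alpha|,\qquad \sigma^2=\E\min\{\xi^2,m^2\}.
\]

\begin{theorem}\label{thm:main}
For every format and every centered integrable law,
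\begin{equation}\label{eq:asymp}
 \E\inj T\asymp\sigma\sqrt{dh}+\E s(T).
\end{equation}
More precisely, if $1\le q\le d$ and $\xi\in L_q$, then
\begin{equation}\label{eq:main}
 \Bigl|\,\Lq{\inj T}-\sigma\sqrt{dh}\,\Bigr|\le C\Lq{s(T)}
 \qquad\text{and}\qquad
 \Lq{\inj T}\ge\frac1{2\sqrt e}\Lq{s(T)}.
\end{equation}
Moreover, with $L=\ell+1$, the star term is given by the scalar formula
\begin{equation}\label{eq:scalar}
 \E s(T)\asymp\Lambda:=\min\Bigl\{\lambda\ge m:\
 \E\exp\Bigl(\frac{L\min\{\xi^2,m^2\}}{\lambda^2}\Bigr)\le1+\frac Ld\Bigr\}.
\end{equation}
\end{theorem}

In particular $\E\inj T=(1+o(1))\sigma\sqrt{dh}$ whenever the star term is of
smaller order. Theorem~\ref{thm:main} yields the following sharp form of
\eqref{eq:LL}, in which only the fibers of one longest mode appear.

\begin{theorem}\label{thm:fiber}
If $1\le q\le d$ and $\xi\in L_q$, then
\begin{equation}\label{eq:fiber}
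 \Lq{\inj T}\le\sqrt{\frac d{n_1}}\,\bigl(\sqrt h+C\bigr)\Lq{f_1(T)}
 \le\bigl(\sqrt{k\log k}+C\sqrt k\bigr)\Lq{f_1(T)}.
\end{equation}
In every format, Rademacher entries satisfy
$\E\inj T\ge\sqrt{d/n_1}\,\max\{c,\sqrt h-C\}\,\E f(T)$. Consequently the best
constant in the fiber comparison for a given format has order
$(\sum_j\frac{n_j}{n_1}\log(ej))^{1/2}$, and
\[
 C_k^*=\sqrt{k\log k}+O(\sqrt k).
\]
Both conclusions also hold when $\E f(T)$ is replaced by $\max_j\E f_j(T)$.
\end{theorem}

Thus the unspecified constant in \eqref{eq:LL} can be taken to be $1+o(1)$, and
this is optimal. The term $\sqrt q$ in the moment comparison of \cite{LL} is
unnecessary for $q\le d$.

Theorem~\ref{thm:main} also gives the norm of a Bernoulli tensor uniformly in
the order.

\begin{corollary}\label{cor:bern}
Let $B$ have i.i.d.\ Bernoulli$(p)$ entries, where $1/N\le p\le1/2$, and let
$L=\ell+1$. Then
\[
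 \E\inj{B-\E B}\asymp\sqrt{pdh}+\sqrt{\frac{L}{\log(1+L/(pd))}}\,.
\]
For $[n]^k$ and $p=1/n$ this has order
$\sqrt{k\log k}+\sqrt{k\log n/\log(1+\log n)}$, uniformly in $n,k\ge2$.
\end{corollary}

Stars cannot be replaced by fibers in \eqref{eq:asymp}. On $[2]^k$ with $k$
large, the choices $p=1/2$, $p=k^{-2}$ and $p=2^{-k/2}$ all give
$\E f(B-\E B)\asymp1$. The expected norms have orders $\sqrt{k\log k}$,
$\sqrt{k/\log k}$ and $1$, respectively, and in the last two cases
$\sigma\sqrt{dh}\to0$.

\subsection{Method}

We separate light and heavy summands, following Kahn and Szemer\'edi
\cite{FKS}. From Lin and Lu \cite{LL} we take the thresholded process for the
heavy summands, the idea of weighting entries by reciprocal squared coordinates
before selecting and rounding, and the use of flat product vectors for the
lower bound. We use no result of \cite{LL} as a black box.

Two new steps remove all dependence on $k$. First, the large entries of product
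vectors can be described with entropy $O(d)$, although $\cP$ has entropy of
order $d(1+h)$ (Lemma~\ref{lem:peaks}). The extra entropy is carried by very
flat vectors, for which Bernstein's inequality has the exact Gaussian constant.
Second, the heavy process is controlled by stars with no loss
(Proposition~\ref{prop:heavy}). For this we weight only the nondominant
coordinates, and select among them by a single penalized maximization.

\paragraph{Conventions.}
We fix $q\in[1,d]$ and put
\[
 D=\sum_jn_j,\qquad L=\ell+q .
\]
Then $n_1\le d\le D\le2d$, $D\ge4$ and $q\le L\le2d$. We write
$\clip_b(y)=\max\{-b,\min\{y,b\}\}$. Suppose that each of $Z_1,\dots,Z_J$ has
variance at most $\tau^2$ and is a sum of independent centered variables
bounded by $b$. Bernstein's inequality \cite[Theorem 2.10]{BLM} says that
$\PP(Z_i>\tau\sqrt{2t}+bt)\le e^{-t}$. A union bound and integration give
\begin{equation}\label{eq:bernstein}
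 \Lq{(\max_iZ_i)_+}\le\tau\sqrt{2\log J}+b\log J+C(\tau\sqrt q+bq).
\end{equation}

\section{An exponential moment condition}

Call a random variable $X$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 |X|\le1\qquad\text{and}\qquad\E e^{LX^2}\le1+L/d .
\end{equation}
Then $\E X^2\le1/d$ and $\E e^{LX^2}\le3$. By convexity of $y\mapsto e^{Ly^2}$,
the variable $(X-\E X)/2$ is admissible too. The next two lemmas show that
\eqref{eq:adm} captures the size of $s(T)$.

\begin{lemma}\label{lem:trunc}
Let $(g,r)$ be either $(s,d)$ or $(f_1,n_1)$. Suppose $\xi\in L_q$, and put
$K=e\Lq{g(T)}$ and $\lambda=8K\sqrt{d/r}$. Then $\clip_K(\xi)/\lambda$ is
admissible, and
\begin{equation}\label{eq:rest}
 \Bigl\|\sum_\alpha(|T_\alpha|-K)_+\Bigr\|_{L_q}\le CK .
\end{equation}
\end{lemma}

\begin{proof}
There are $J\ge e^{\ell/2}$ disjoint subsets of $\cI$, of a common size
$r'\ge r/2$, on each of which $T$ has Euclidean norm at most $g(T)$. For $f_1$,
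take the fibers of mode $1$. For $s$, consider the centers $o$ with $o_j=1$ for
all odd $j$. There are $\prod_{j\text{ even}}n_j\ge(n_2\cdots n_k)^{1/2}$ of
them. To each attach the $\sum_{j\text{ odd}}d_j\ge d/2$ indices obtained by
changing its coordinate in one odd mode.

Let $\bar\xi=\clip_K(\xi)$, let $Z$ be a sum of $r'$ independent copies of
$\bar\xi^2/K^2$, and let $\pi=\PP(Z>1)$. Since $\PP(g(T)>K)\le e^{-q}$, we have
$(1-\pi)^J\ge1-e^{-q}$. Hence $J\pi\le-\log(1-e^{-q})\le e^{-q/2}$, and so
$\pi\le e^{-L/2}$. The summands of $Z$ lie in $[0,1]$. Stopping when the partial
sum first exceeds $1$ gives $\PP(Z>2i)\le\pi\,\PP(Z>2i-2)$, and thus
$\PP(Z>2i)\le\pi^i$, for integers $i\ge1$. As $L\ge1$,
\[
 \E e^{LZ/8}\le\sum_{i\ge0}e^{L(2i+2)/8}e^{-iL/2}
 =\frac{e^{L/4}}{1-e^{-L/4}}\le e^{2L}.
\]
Therefore $\E\exp(L\bar\xi^2/(8K^2))\le e^{4L/r}$. Jensen's inequality with
exponent $r/(8d)\le1$ gives
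$\E\exp(L\bar\xi^2/\lambda^2)\le e^{L/(2d)}\le1+L/d$, because $L/d\le2$. Also
$|\bar\xi|\le\lambda$.

For \eqref{eq:rest}, put $R_\alpha=(|T_\alpha|-K)_+$, and let $\nu_\alpha$
count the indices $\beta\ne\alpha$ with $R_\beta>0$. Since
$\max_\alpha|T_\alpha|\le g(T)$, we have $\PP(\nu_\alpha=0)\ge1/2$ and
$N\PP(|\xi|>K)\le-\log(1-e^{-q})\le2e^{-q}$. The latter gives
$\E e^{q\nu_\alpha}\le e^2$. By H\"older's inequality,
$(\sum_\alpha R_\alpha)^q\le\sum_\alpha R_\alpha^q(1+\nu_\alpha)^{q-1}$. As
$R_\alpha$ and $\nu_\alpha$ are independent,
\[
 \E\Bigl(\sum_\alpha R_\alpha\Bigr)^q\le e^2\sum_\alpha\E R_\alpha^q
 \le2e^2\,\E\sum_\alpha R_\alpha^q\one_{\{\nu_\alpha=0\}}
 \le2e^2\,\E g(T)^q\le2e^2K^q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:star}
If $X\in\R^\cI$ has independent admissible entries, then $\Lq{s(X)^2}\le C$.
\end{lemma}

\begin{proof}
Put $d'=d-d_1\le e^\ell$. Let $R$ be the maximum over $o$ of the sum of
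$X_\alpha^2$ over the $d'$ indices of $\mathrm{St}(o)$ outside the mode-$1$
fiber through $o$. Then $s(X)^2\le f_1(X)^2+R$. Using $N/d\le e^\ell$, we get
\begin{align*}
 \E e^{Lf_1(X)^2}&\le e^\ell(1+L/d)^{n_1}\le e^{2L},\\
 \E e^{LR}&\le1+N(e^{Ld'/d}-1)\le1+\frac{Nd'}d(e^L-1)\le e^{3L}.
\end{align*}
Thus $\PP(s(X)^2>5+2t)\le2e^{-Lt}$ for $t\ge0$, which suffices since $q\le L$.
\end{proof}

\section{The large entries of a product vector}\label{sec:product}

Call the $D$ pairs $a=(j,i)$ with $i\in[n_j]$ \emph{letters}. We identify an
index $\alpha\in\cI$ with its set of $k$ letters $(j,\alpha_j)$. Any array
$(x_a)$ indexed by letters defines a product vector, with entries
$x_\alpha=\prod_{a\in\alpha}x_a$.

Given unit factors $x_1,\dots,x_k$, put $p_a=x_a^2$, and $p(V)=\sum_{a\in V}p_a$
for a set $V$ of letters. A letter is \emph{dominant} if $p_a>1/2$,
\emph{small} if $p_a\le D^{-1/2}$, and \emph{medium} otherwise. Let $O$ be the
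set of dominant letters and $S$ the set of small letters. Each mode has at most
one dominant letter. Let $\gamma_j=x_a$ if mode $j$ has a dominant letter $a$,
and $\gamma_j=1$ otherwise. Put $\gamma=\prod_j\gamma_j$, and
$u_a=x_a/\gamma_j$ for $a$ in mode $j$. Then
\begin{equation}\label{eq:chart}
 x_\alpha=\gamma u_\alpha,\qquad u_a=1\ \ (a\in O),\qquad
 p_a\le u_a^2\le\min\{1,2p_a\}.
\end{equation}
With this normalization the dominant coordinates need no rounding. We shall
also use the following fact:
\begin{equation}\label{eq:medium}
 \text{if }\|x\|_\infty>D^{-2},\text{ there are at most }
 8\sqrt D\log D\text{ medium letters.}
\end{equation}
Indeed, let $\pi_j=\max_ip_{(j,i)}$. Then
$\prod_j\pi_j=\|x\|_\infty^2>D^{-4}$, so $\sum_j(1-\pi_j)\le4\log D$. The
nondominant letters of mode $j$ have total mass at most $2(1-\pi_j)$, and each
medium letter has mass greater than $D^{-1/2}$.

\begin{lemma}\label{lem:peaks}
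There is a set $\cY=-\cY\subset\R^\cI$ with $0\in\cY$ and $|\cY|\le e^{Cd}$ such
that:
\begin{enumerate}
\item[(i)] for each $y\in\cY$ there is $z\in\cP$ with $|y_\alpha|\le z_\alpha$
for all $\alpha$;
\item[(ii)] each $x\in\cP$ can be written as $x=x^\flat+x^\sharp$, where
$\|x^\flat\|_2\le1$, $\|x^\flat\|_\infty\le D^{-2}$ and
$x^\sharp\in C\conv\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|x\|_\infty\le D^{-2}$, take $x^\sharp=0$. Otherwise let $E$ be the set of
indices containing at most eight small letters. Put $x^\sharp=x\one_E$ and
$x^\flat=x-x^\sharp$. The bounds on $x^\flat$ are immediate.

Let $\rho=\max\{1,\lceil p(S)\rceil\}\le k$. For $a\in S$ let
$\nu_a=\lceil Du_a^2/\rho\rceil$. By \eqref{eq:chart},
$\sum_{a\in S}\nu_a\le3D$. Choose independent variables $\hat u_a$ with
$\E\hat u_a=u_a$ as follows. For dominant $a$, let $\hat u_a=1$. For medium
$a$, round $u_a$ randomly up or down to a multiple of $1/D$. For small $a$, let
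$\hat u_a$ take the values $\pm\sqrt{\rho\nu_a/D}$, which is possible because
$\rho\nu_a/D\ge u_a^2$.

Put $u'_a=|\hat u_a|$ for $a\notin S$, and $u'_a=|\hat u_a|/\sqrt\rho$ for
$a\in S$. The product vector $u'$ is nonzero, since $u'_a>0$ whenever
$u_a\ne0$. If $S_j$ is the part of $S$ in mode $j$, then
\[
 \gamma_j^2\sum_i(u'_{(j,i)})^2\le1-p(S_j)+\frac{p(S_j)}\rho+\frac{2n_j}D .
\]
Multiplying over $j$ gives
$\gamma^2\|u'\|_2^2\le e^{3-p(S)}\le e^{4-\rho}$. Set
\[
 y=\frac{\hat u\,\one_E}{\rho^4\|u'\|_2}.
\]
By the definition of $E$, we have $|y_\alpha|\le u'_\alpha/\|u'\|_2$, which
is (i). By independence,
\[
 x^\sharp=\E\bigl[\gamma\rho^4\|u'\|_2\,y\bigr],\qquad\text{and}\qquad
 |\gamma|\rho^4\|u'\|_2\le\rho^4e^{2-\rho/2}\le C .
\]
So (ii) holds if $\cY$ consists of $0$ and all vectors $\pm y$ that can arise
from any $x$.

It remains to count. The vector $y$ is determined by the types of the letters,
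the integer $\rho$, the signs and the integers $\nu_a$ on $S$, and the values
$\hat u_a$ on the medium letters. By \eqref{eq:medium}, the number of
possibilities is at most
\[
 3^D\cdot D\cdot2^D\binom{4D}D(2D+1)^{8\sqrt D\log D}\le e^{Cd}.\qedhere
\]
\end{proof}

\section{The heavy summands}

For $X\in\R^\cI$ define
\[
 H(X)=\max_{x\in\cP}\sum_\alpha\Bigl(|X_\alpha x_\alpha|-\frac1d\Bigr)_+ .
\]

\begin{proposition}\label{prop:heavy}
If $X$ has independent admissible entries, then $\Lq{H(X)}\le C$.
\end{proposition}

We show that a large value of $H$ is detected by one of a small number of
certificates. For $1\le v\le D$ put
\[
 \delta_v=(vD)^{-1/2},\qquad\psi(v)=v\log(eD/v).
\]
Note that $v\delta_v\le1$ and $\psi(v)\ge\max\{v,\log(eD)\}$. A
\emph{certificate of size $v$} consists of a set $O$ with at most one letter in
each mode, a set $V$ of $v$ letters disjoint from $O$, and numbers
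$\kappa_a\ge\delta_v$ for $a\in V$. Extend $\kappa$ by $1$ on $O$ and by $0$
outside $O\cup V$, and define
\[
 Q_j=\max\Bigl\{1,\sum_i\kappa_{(j,i)}\Bigr\},\qquad
 z_{(j,i)}=\sqrt{\kappa_{(j,i)}/Q_j},\qquad
 \omega_\alpha=\sum_{a\in\alpha\cap V}\frac1{\kappa_a}.
\]
Each factor of the product vector $z$ has norm at most one. Hence
$\sum_{\alpha\ni a}z_\alpha^2\le\kappa_a$, and
$\sum_{\alpha\ni a,b}z_\alpha^2\le\kappa_a\kappa_b$ for $a\ne b$. It follows
that
\begin{equation}\label{eq:zmoments}
 \sum_\alpha z_\alpha^2\le1,\qquad
 \sum_\alpha z_\alpha^2\omega_\alpha\le v,\qquad
 \sum_\alpha z_\alpha^2\omega_\alpha^2\le\frac v{\delta_v}+v^2
 \le\frac{2v}{\delta_v}.
\end{equation}
To a certificate and a tensor $X$ we associate
\[
 Y_\alpha=\Bigl(2|X_\alpha|z_\alpha-\frac1d\Bigr)_+,\qquad
 U=\sum_\alpha Y_\alpha,\qquad
 U'=\sum_\alpha\min\{1,Y_\alpha\omega_\alpha\}.
\]
In the union bound, the tail of $U$ pays for the choice of $O$, and the tail of
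$U'$ pays for the choice of $V$ and $\kappa$.

\begin{lemma}\label{lem:cert}
There are families $\cC_v$ of certificates of size $v$, for $1\le v\le D$,
which depend only on the format, satisfy $\log|\cC_v|\le C(\ell+\psi(v))$, and
have the following property. If $\|X\|_\infty\le1$ and
$H=H(X)>\max\{4s(X)^2,11\}$, then for some $v$ there is a certificate in
$\cC_v$ with
\[
 U\ge H/11\qquad\text{and}\qquad U'\ge Hv/176 .
\]
\end{lemma}

\begin{proof}
Put $A_\alpha=|X_\alpha|$. Let $x$ be a maximizer in the definition of $H$ with
nonnegative unit factors, and use the notation of Section~\ref{sec:product}.
Put
\[
 W=\{a:0<p_a\le1/2\},\qquad w_\alpha=\sum_{a\in\alpha\cap W}\frac1{p_a}.
\]

\emph{Step 1: discarding entries.}
Let $a\in\alpha\cap W$ lie in mode $j$. Since $1\le2(1-p_a)$, the quotient
$x_\alpha^2/p_a$ is at most twice the sum of $x_o^2$ over the indices $o$ that
differ from $\alpha$ exactly in mode $j$. Therefore
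\[
 \sum_\alpha A_\alpha^2x_\alpha^2w_\alpha
 \le2\sum_ox_o^2\sum_{\alpha\in\mathrm{St}(o)}A_\alpha^2\le2s(X)^2<H/2 .
\]
Define
\[
 \mu_\alpha=\Bigl(A_\alpha x_\alpha-\frac1d\Bigr)_+
 \one_{\{A_\alpha x_\alpha w_\alpha\le1\}},\qquad
 \mu[V]=\sum_{\alpha\subset O\cup V}\mu_\alpha\quad(V\subset W).
\]
A term removed by the indicator is at most $A_\alpha^2x_\alpha^2w_\alpha$.
Hence $\mu[W]\ge H/2$.

\emph{Step 2: selecting letters.}
For $V\subset W$, let $x^V$ be the product vector obtained from $x$ by setting
the coordinates in $W\setminus V$ to zero. Its norm $\eta$ is at most
$e^{-p(W\setminus V)/2}$. If $\eta>0$, then $x^V/\eta\in\cP$ and
$(A_\alpha x^V_\alpha-1/d)_+\le\eta\,(A_\alpha x^V_\alpha/\eta-1/d)_+$. If
$\eta=0$, then $\mu[V]=0$. In both cases
\begin{equation}\label{eq:restrict}
 \mu[V]\le e^{-p(W\setminus V)/2}H .
\end{equation}
Now choose $V\subset W$ to maximize
\[
 \Phi(V)=\mu[V]\exp\Bigl(\frac14p(W\setminus V)-\frac12\sqrt{|V|/D}\Bigr).
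\]
By \eqref{eq:restrict}, $H^2/(4e)\le\Phi(W)^2\le\Phi(V)^2\le\mu[V]H$. Thus
\begin{equation}\label{eq:mass}
 \mu[V]\ge H/11>1 .
\end{equation}
At most one index is contained in $O$, so $\mu[\varnothing]\le1$, and
therefore $v=|V|\ge1$. Write $\delta=\delta_v$. Let $a\in V$. From
$\Phi(V\setminus\{a\})\le\Phi(V)$ and $\sqrt v-\sqrt{v-1}\ge1/(2\sqrt v)$ we get
$\mu[V\setminus\{a\}]\le e^{-(p_a+\delta)/4}\mu[V]$. Since $1-e^{-y}\ge y/2$ on
$[0,1]$,
\begin{equation}\label{eq:retain}
 \sum_{\alpha:\ a\in\alpha\subset O\cup V}\mu_\alpha
 =\mu[V]-\mu[V\setminus\{a\}]\ge\frac{p_a+\delta}8\,\mu[V].
\end{equation}

\emph{Step 3: rounding.}
For $a\in V$ put $\kappa_a=\delta\lceil u_a^2/\delta\rceil$. As $u_a>0$, the
triple $(O,V,\kappa)$ is a certificate. By \eqref{eq:chart},
\[
 p_a\le u_a^2\le\kappa_a\le u_a^2+\delta\le2(p_a+\delta)\qquad(a\in V).
\]
If $V$ has $v_j$ letters in mode $j$, then $\gamma_j^2Q_j\le1+\delta v_j$. So
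$\gamma^2\prod_jQ_j\le e^{\delta v}<4$. For $\alpha\subset O\cup V$ this gives
\[
 x_\alpha^2\le\gamma^2\prod_{a\in\alpha}\kappa_a\le4z_\alpha^2,
\]
and hence $Y_\alpha\ge\mu_\alpha$. By \eqref{eq:mass}, $U\ge H/11$. Also
$\omega_\alpha\le w_\alpha$, so $\mu_\alpha\omega_\alpha\le1$. By
\eqref{eq:retain},
\[
 U'\ge\sum_{\alpha\subset O\cup V}\mu_\alpha\omega_\alpha
 \ge\mu[V]\sum_{a\in V}\frac{p_a+\delta}{8\kappa_a}
 \ge\frac{v\,\mu[V]}{16}\ge\frac{Hv}{176}.
\]

\emph{Step 4: counting.}
Let $\cC_v$ be the set of all certificates of size $v$ that arise in this way
from some $X$. We first show that the maximizer satisfies $p(S)\le6$. An index
with $A_\alpha x_\alpha>1/d$ has $x_\alpha^2>D^{-2}$, so it contains at most
three small letters. Halve all small coordinates. Each such $x_\alpha$ is
divided by at most $8$, while the norm of the product vector becomes at most
$e^{-3p(S)/8}$. If $p(S)>6$, this norm is less than $1/8$. After normalization,
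every positive term in the sum defining $H$ has then strictly increased,
contradicting maximality.

There are at most $\prod_j(n_j+1)\le N^2\le e^{2\ell+2\psi(v)}$ choices of $O$.
There are at most $2^v\binom Dv\le e^{2\psi(v)}$ choices of $V$ together with
its partition into small and medium letters. On the small letters of $V$, the
integers $\kappa_a/\delta$ have sum at most $12/\delta+v\le13/\delta$. The
number of choices for them is at most
\[
 \binom{\lfloor13/\delta\rfloor+v}v\le\Bigl(\frac{14e}{v\delta}\Bigr)^v
 =\bigl(14e\sqrt{D/v}\bigr)^v\le e^{C\psi(v)}.
\]
On each medium letter, $\kappa_a/\delta\in\{1,\dots,D\}$. Since $H>0$ forces
$\|x\|_\infty>1/d$, \eqref{eq:medium} applies. So the logarithm of the number
of choices on the medium letters is at most
\[
 \min\{v,8\sqrt D\log D\}\log D\le C\psi(v).
\]
For the last inequality, use $\log D\le4\log(D/v)$ if $v\le D^{3/4}$, and
$\sqrt D\log^2D\le Cv$ otherwise.
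\end{proof}

\begin{lemma}\label{lem:mgf}
Let $X$ have independent admissible entries. Fix a certificate of size $v$, and
put $\theta=\frac12\log(eD/v)$. Then
\[
 \log\E e^{LU/2}\le2L,\qquad\log\E e^{\theta U'}\le27\psi(v).
\]
\end{lemma}

\begin{proof}
Since $(y-1/d)_+\le dy^2/4$, we have
\begin{equation}\label{eq:Y}
 Y_\alpha\le dX_\alpha^2z_\alpha^2,\qquad
 Y_\alpha\le2|X_\alpha|z_\alpha\le X_\alpha^2+z_\alpha^2 .
\end{equation}
If $Lz_\alpha^2\ge1$, then
$\E e^{LY_\alpha/2}\le3e^{Lz_\alpha^2/2}\le e^{2Lz_\alpha^2}$. If
$Lz_\alpha^2<1$, the inequalities $e^y-1\le ye^y\le e^{2y}-1$ for $y\ge0$ give
\[
 e^{LY_\alpha/2}-1
 \le\sqrt e\,dz_\alpha^2\,\frac{LX_\alpha^2}2\,e^{LX_\alpha^2/2}
 \le\sqrt e\,dz_\alpha^2\bigl(e^{LX_\alpha^2}-1\bigr).
\]
By \eqref{eq:adm}, we again get $\E e^{LY_\alpha/2}\le e^{2Lz_\alpha^2}$.
Independence and \eqref{eq:zmoments} prove the first bound.

Put $Z_\alpha=\min\{1,Y_\alpha\omega_\alpha\}$. By \eqref{eq:zmoments},
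\eqref{eq:Y} and $\E X_\alpha^2\le1/d$,
\[
 \sum_\alpha\E Z_\alpha\le v,\qquad
 \sum_\alpha\E Z_\alpha^2\le\frac{8v}{d\delta_v}\le16v\sqrt{v/D}.
\]
For $y\in[0,1]$ we have $e^{\theta y}\le1+\theta y+e^\theta y^2$. As
$e^\theta=\sqrt{eD/v}$, we conclude that
$\log\E e^{\theta U'}\le\theta v+16\sqrt e\,v\le27\psi(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
For a certificate of size $v$, let $\Gamma=LU/4+\theta U'/2$. By
Lemma~\ref{lem:mgf} and Cauchy--Schwarz, $\log\E e^\Gamma\le14(L+\psi(v))$. The
certificate supplied by Lemma~\ref{lem:cert} has
$\Gamma\ge H(X)(L+\psi(v))/704$. Apply Markov's inequality and a union bound
over the families $\cC_v$. For a large enough universal $C_1$ and all $t\ge0$,
\[
 \PP\bigl(H(X)>4s(X)^2+C_1+704t\bigr)
 \le\sum_{v=1}^De^{-(1+t)(L+\psi(v))}\le e^{-Lt},
\]
where we used $\psi(v)\ge\log D$. Since $q\le L$, this and
Lemma~\ref{lem:star} prove the proposition.
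\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:upper}
Let $X$ have independent centered admissible entries, with
$\E X_\alpha^2\le\tau^2\le1/d$ for all $\alpha$. Then
$\Lq{\inj X}\le\tau\sqrt{dh}+C$.
\end{proposition}

\begin{proof}
Put $\varepsilon=1/(1+h)$ and $\eta_j=\sqrt{\varepsilon d_j/d}\le1$. Let
$\cN_j$ be a maximal $\eta_j$-separated subset of the unit sphere of
$\R^{n_j}$. The open balls of radius $\eta_j/2$ about its points are disjoint
and lie in a spherical shell. Comparing volumes,
\[
 |\cN_j|\le\frac{(1+\eta_j/2)^{n_j}-(1-\eta_j/2)^{n_j}}{(\eta_j/2)^{n_j}}
 \le2n_j(3/\eta_j)^{d_j}\le(12/\eta_j)^{d_j}.
\]
So the set $\cN\subset\cP$ of products of net points satisfies
\[
 2\log|\cN|\le d\bigl(h+\log(144(1+h))\bigr)\le d(\sqrt h+3)^2 .
\]
For every $g\in\R^{n_j}$, some $y\in\cN_j$ has
$\ip gy\ge(1-\eta_j^2/2)\|g\|_2$. Start from a maximizer of $\ip Xx$ and replace
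its factors one at a time in this way. Since
$\prod_j(1-\eta_j^2/2)\ge1-\varepsilon/2$, we obtain
$\inj X\le(1+\varepsilon)\max_{x\in\cN}\ip Xx$. Lemma~\ref{lem:peaks} now gives
\begin{equation}\label{eq:split}
 \inj X\le(1+\varepsilon)\Bigl(\max_{x\in\cN}\ip X{x^\flat}
 +C\max_{y\in\cY}\ip Xy\Bigr).
\end{equation}

Apply \eqref{eq:bernstein} to the first maximum, with $b=D^{-2}$. Since
$q\le d$, $\tau\sqrt d\le1$ and $h\le\log D$,
\[
 \Lq{(\max_{x\in\cN}\ip X{x^\flat})_+}\le\tau\sqrt{dh}+C .
\]
For $y\in\cY$, property (i) of Lemma~\ref{lem:peaks} gives $\|y\|_2\le1$ and
\[
 \ip Xy\le\sum_\alpha\clip_{1/d}(X_\alpha y_\alpha)+H(X).
\]
As $X$ is centered, the clipped sum has mean at most
$\sum_\alpha\E(|X_\alpha y_\alpha|-1/d)_+\le\frac d4\sum_\alpha y_\alpha^2\E X_\alpha^2\le\frac14$.
Its variance is at most $1/d$, and its centered summands are bounded by $2/d$.
Since $\log|\cY|\le Cd$, inequality \eqref{eq:bernstein} and
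Proposition~\ref{prop:heavy} yield $\Lq{\max_{y\in\cY}\ip Xy}\le C$. Insert
both bounds in \eqref{eq:split}, and note that
$\varepsilon\tau\sqrt{dh}\le1$.
\end{proof}

\section{The lower bounds}

\begin{lemma}\label{lem:starlower}
If $\xi\in L_q$, then $\Lq{\inj T}\ge\frac1{2\sqrt e}\Lq{s(T)}$.
\end{lemma}

\begin{proof}
Let $A$ be a tensor supported on $\mathrm{St}(o)$. We claim that
$\inj A\ge e^{-1/2}\|A\|_2$. We may assume $\|A\|_2=1$ and $A_o\ge0$. Let $b_j$
be the mode-$j$ fiber of $A$ through $o$, with its $o_j$th coordinate replaced
by zero. Let $x=\bigotimes_j(\mathbf e_{o_j}+b_j)$, where the $\mathbf e_i$ are
the standard basis vectors. The claim follows from
\[
 \ip Ax=A_o+\sum_j\|b_j\|_2^2\ge1,\qquad
 \|x\|_2^2=\prod_j(1+\|b_j\|_2^2)\le e .
\]

Multiply the entries of $T$ by independent random signs $\epsilon_\alpha$.
Given $T$, fix a star attaining $s(T)$ and average over the signs outside it.
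Jensen's inequality and the claim give
$\E_\epsilon\inj{(\epsilon_\alpha T_\alpha)}\ge e^{-1/2}s(T)$. Conclude with the
symmetrization inequality
$\Lq{\inj{(\epsilon_\alpha T_\alpha)}}\le2\Lq{\inj T}$ for independent centered
entries.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $X$ have independent centered entries with $|X_\alpha|\le1$ and
$\E X_\alpha^2=\tau^2\le1/d$. Then $\E\inj X\ge\tau\sqrt{dh}-C$.
\end{proposition}

\begin{proof}
Since $\tau\sqrt d\le1$, we may assume that $h$ exceeds a large universal
constant. Then $d\ge k\ge e^h$ is large as well.

\emph{Step 1: $N\ge d^{12}$.}
If $k\ge d^{1/4}$, this follows from $N\ge2^k$. Suppose $k<d^{1/4}$. Since
$y\log(1/y)\le\sqrt y$, the modes with $d_j<\sqrt d$ contribute at most $1$ to
$h$ in total. Every other mode contributes at most $1/e$. As $h$ is large, at
least $24$ modes have $d_j\ge\sqrt d$, and again $N\ge d^{12}$.

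\emph{Step 2: a packing of flat product vectors.}
Let
\[
 \Theta_j=\Bigl\{\theta\in\R^{n_j}:\ \sum_i\theta_i=0,\
 \|\theta\|_\infty\le\frac1{20\sqrt{n_j}}\Bigr\}.
\]
This set contains the image of the centered cube of side $1/(20\sqrt{n_j})$ in
$\R^{d_j}$ under the map
$t\mapsto(t_1,t_2-t_1,\dots,t_{d_j}-t_{d_j-1},-t_{d_j})$. The map does not
decrease $d_j$-dimensional volume, since dropping its last coordinate leaves a
map of determinant one. So $\Theta=\prod_j\Theta_j$ has $d$-dimensional volume
at least $\prod_j(800d_j)^{-d_j/2}$.

A ball of radius $\sqrt h$ in $\R^d$ has volume at most $(2\pi eh/d)^{d/2}$. A
maximal $\sqrt h$-separated subset of $\Theta$ therefore has at least
$\exp\{\frac d2(h-\log(1600\pi eh))\}$ points. Passing to a subset, we obtain
a $\sqrt h$-separated set of $J\ge2$ points with
\[
 \sqrt{2\log J}\ge\sqrt{dh}-C\sqrt d,\qquad\log J\le dh .
\]
To each of these points $(\theta_1,\dots,\theta_k)$ associate the product
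$x\in\cP$ of the unit vectors
\[
 x_j=\sqrt{1-\|\theta_j\|_2^2}\;\frac{(1,\dots,1)}{\sqrt{n_j}}+\theta_j .
\]
Call the resulting family $\mathcal F$. The coordinates of $x_j$ lie in
$(0,1.05/\sqrt{n_j}]$. Since $1.05^{3k}\le2^{k/4}\le N^{1/4}$, Step 1 gives
\begin{equation}\label{eq:flat}
 N\max_{x\in\mathcal F}\|x\|_\infty^3\le N^{-1/4}\le d^{-3}.
\end{equation}
Also $\|x_j-x_j'\|_2\ge\|\theta_j-\theta_j'\|_2$ and $\ip{x_j}{x_j'}>0$. Hence
distinct $x,x'\in\mathcal F$ satisfy
\[
 \ip x{x'}=\prod_j\bigl(1-\tfrac12\|x_j-x_j'\|_2^2\bigr)\le e^{-h/2}.
\]

\emph{Step 3: the Gaussian maximum.}
Let $G\in\R^\cI$ and $(g_1,\dots,g_J)$ be standard Gaussian vectors. The
increments of $(\ip Gx)_{x\in\mathcal F}$ have variance at least
$2(1-e^{-h/2})$. The Sudakov--Fernique comparison
\cite[Theorem 7.2.11]{Ver} and the standard bound
$\E\max_{i\le J}g_i\ge\sqrt{2\log J}-C$ give
\begin{equation}\label{eq:gauss}
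 \E\max_{x\in\mathcal F}\ip Gx\ge\sqrt{1-e^{-h/2}}\;\E\max_{i\le J}g_i
 \ge\sqrt{dh}-C\sqrt d .
\end{equation}

\emph{Step 4: replacement.}
We use Lindeberg's method with a smooth maximum, as in \cite{Cha}. Let
$\beta=dh$ and $F(y)=\beta^{-1}\log\sum_{x\in\mathcal F}e^{\beta\ip yx}$. Then
$0\le F(y)-\max_{x\in\mathcal F}\ip yx\le1$. The derivative
$\partial_\alpha^3F$ is $\beta^2$ times the third central moment of $x_\alpha$
under a probability measure on $\mathcal F$. So
$|\partial_\alpha^3F|\le8\beta^2\max_{x\in\mathcal F}\|x\|_\infty^3$.

The variables $X_\alpha$ and $\tau G_\alpha$ have the same first two moments,
and their third absolute moments are at most $2$. Replace one entry at a time
and apply Taylor's formula. By \eqref{eq:flat},
\[
 |\E F(X)-\E F(\tau G)|\le C\beta^2d^{-3}=Ch^2/d\le C .
\]
Together with \eqref{eq:gauss} and $\tau\sqrt d\le1$, this gives
$\E\max_{x\in\mathcal F}\ip Xx\ge\tau\sqrt{dh}-C$.
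\end{proof}

\section{Proofs of the main results}

We first record that
\begin{equation}\label{eq:excess}
 N\,\E(|\xi|-m)_+\le m .
\end{equation}
This follows from the threshold argument familiar from prophet inequalities.
With $M=\max_\alpha|T_\alpha|$,
\[
 M\ge m\one_{\{M>m\}}+\sum_\alpha(|T_\alpha|-m)_+
 \one_{\{|T_\beta|\le m\text{ for all }\beta\ne\alpha\}}.
\]
Taking expectations gives $m\,\PP(M\le m)\ge\PP(M\le m)\,N\,\E(|\xi|-m)_+$, and
$\PP(M\le m)>0$ because $m=\E M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality in \eqref{eq:main} is Lemma~\ref{lem:starlower}. For the
first, let $K=e\Lq{s(T)}\ge m$. Let $\bar\xi=\clip_K(\xi)$ and
$\bar\sigma^2=\Var\bar\xi$, and let $\bar T$ be the entrywise clipping of $T$ at
$K$. By Lemma~\ref{lem:trunc}, the tensor $X=(\bar T-\E\bar T)/(16K)$ has
i.i.d.\ centered admissible entries. Since $T$ is centered,
$T-16KX=(T-\bar T)-\E(T-\bar T)$. The injective norm is at most the sum of the
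absolute entries, so \eqref{eq:rest} gives $\Lq{\inj{T-16KX}}\le CK$.
Propositions~\ref{prop:upper} and~\ref{prop:lower}, with
$\tau=\bar\sigma/(16K)$, now give
\[
 \Bigl|\,\Lq{\inj T}-\bar\sigma\sqrt{dh}\,\Bigr|\le CK .
\]
It remains to replace $\bar\sigma$ by $\sigma$. By \eqref{eq:excess},
\[
 0\le\E\bar\xi^2-\sigma^2\le2K\,\E(|\xi|-m)_+\le\frac{2K^2}N,
 \qquad|\E\bar\xi|\le\E(|\xi|-K)_+\le\frac KN .
\]
Hence $|\bar\sigma-\sigma|\le|\bar\sigma^2-\sigma^2|^{1/2}\le K\sqrt{2/N}$.
Since $dh\le n_1k\log k\le n_12^{k-1}\le N$, we get
$|\bar\sigma-\sigma|\sqrt{dh}\le\sqrt2K$. This proves \eqref{eq:main}. The two
inequalities there, with $q=1$, imply \eqref{eq:asymp}.

For \eqref{eq:scalar}, take $q=1$. By Lemma~\ref{lem:trunc}, $\lambda=8K$
satisfies the condition defining $\Lambda$, so $\Lambda\le8e\,\E s(T)$.
Conversely, $\clip_m(\xi)/\Lambda$ is admissible. Since $s$ is a norm,
Lemma~\ref{lem:star} and \eqref{eq:excess} give
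$\E s(T)\le C\Lambda+m\le(C+1)\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Apply Lemma~\ref{lem:trunc} with $(g,r)=(f_1,n_1)$. Bounding the clipped tensor
by Lemma~\ref{lem:star} and the remainder by \eqref{eq:rest}, we get
\begin{equation}\label{eq:sf}
 \Lq{s(T)}\le C\sqrt{d/n_1}\,\Lq{f_1(T)}.
\end{equation}
Next we show that
\begin{equation}\label{eq:sigmaf}
 \sigma\sqrt{n_1}\le(1+C/k)\,\E f_1(T).
\end{equation}
This is clear if $n_1\sigma^2\le m^2$, because $m\le\E f_1(T)$. Otherwise, let
$Z$ be the sum of $\min\{T_\alpha^2,m^2\}$ over one fiber of mode $1$. Then
$\E Z=n_1\sigma^2$ and $\Var Z\le m^2\E Z\le(\E Z)^2$. The Paley--Zygmund
inequality gives $\PP(Z\ge(1-1/k)\E Z)\ge1/(2k^2)$. There are at least
$2^{k-1}$ disjoint fibers of mode $1$, so
\[
 \E f_1(T)\ge\sqrt{1-1/k}\,\bigl(1-e^{-2^{k-2}/k^2}\bigr)\sigma\sqrt{n_1}.
\]
This implies \eqref{eq:sigmaf}. Inserting \eqref{eq:sf} and \eqref{eq:sigmaf}
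in \eqref{eq:main} proves \eqref{eq:fiber}, since $h\le\log k$ and
$d\le kn_1$.

For Rademacher entries, $\sigma=1$, $s(T)=\sqrt{d+1}$ and
$f(T)=f_1(T)=\sqrt{n_1}$, so the stated lower bound follows from
\eqref{eq:main}. The best constant for a given format therefore has order
$\sqrt{d(1+h)/n_1}$. The bound $d/d_j\ge j$, and Gibbs' inequality with the
weights $1/(2j^2)$, give
\[
 \sum_j\frac{d_j}d\log j\le h\le\sum_j\frac{d_j}d\log(2j^2).
\]
Hence $d(1+h)\asymp\sum_jn_j\log(ej)$.

On $[n]^k$ we have $h=\log k$, and $d/n_1\to k$ as $n\to\infty$. Thus
$C_k^*\ge\sqrt{k\log k}-C\sqrt k$, and \eqref{eq:fiber} is the matching upper
bound. Formats with modes of dimension one reduce to a smaller order, and the
ratio equals one if at most one mode remains. The last assertion follows from
$\E f_1(T)\le\max_j\E f_j(T)\le\E f(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bern}]
Let $T=B-\E B$. Since $Np\ge1$ and $p\le1/2$, we have $1/4\le m\le1$ and
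$p/16\le\sigma^2\le p$. For every $\lambda>0$,
\[
 p\bigl(e^{L/(16\lambda^2)}-1\bigr)
 \le\E e^{L\min\{\xi^2,m^2\}/\lambda^2}-1\le p\bigl(e^{L/\lambda^2}-1\bigr),
\]
where the upper bound uses convexity, $\xi^2\le1$ and $\E\xi^2\le p$. With
$\Lambda_0^2=L/\log(1+L/(pd))$, it follows that
$\Lambda_0/4\le\Lambda\le\max\{1,\Lambda_0\}$. Finally $pd\ge n_1/N\ge e^{-L}$
gives $\Lambda_0^2\ge1/2$. So $\Lambda\asymp\Lambda_0$, and
Theorem~\ref{thm:main} gives the formula. For $[n]^k$ and $p=1/n$, use
$pd\asymp k$, $h=\log k$ and $L\asymp k\log n$.
\end{proof}

\end{document}
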